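\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\Hm}[1]{\mathcal H^{#1}}
\newcommand{\rb}{\partial^*}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the regularity of the trapped region]{A short proof of the regularity of the boundary of the trapped region in asymptotically Euclidean Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
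We give a short proof, based on perimeter comparison, of Larsson's theorem that in every dimension \(n\geq 3\) the trapped region of an asymptotically Euclidean Riemannian manifold is bounded by a stable minimal hypersurface whose singular set has codimension at least \(8\).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The trapped region plays the part of the black hole in an initial data set for Einstein's equation.
It is defined as a union of possibly uncountably many domains, so the regularity of its boundary requires proof.
In dimensions \(3\leq n\leq 7\) the boundary is a smooth stable marginally outer trapped hypersurface, by work of Andersson and Metzger \cite{AM} and Eichmair \cite{Eic}.
When the second fundamental form of the data vanishes, this hypersurface is the outermost minimal hypersurface; see \cite[Section~4]{HI} for \(n=3\).
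Larsson \cite{Lar} extended this Riemannian case to all dimensions.
He defined the trapped region as the union of all ``prehorizon domains'', which are outer area minimizing domains with minimal, mildly singular boundaries.
He then showed that this union is again a prehorizon domain, and that the singular set of its boundary has codimension at least \(8\).
We are not aware of another proof of this theorem.

Like those in \cite{AM} and \cite{Eic}, Larsson's argument has two steps: one encloses two given domains in a third, and one passes to an increasing limit.
Most of his work goes into the first step, where he studies a set \(E\) of least perimeter containing two prehorizon domains \(E_1\) and \(E_2\).
He separates five cases according to how \(\partial E\), \(\partial E_1\), and \(\partial E_2\) meet, and applies the Solomon--White maximum principle \cite{SW} together with a strengthening extracted from its proof.
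The tangencies of \(\partial E_1\) and \(\partial E_2\) are treated separately, using estimates for the critical zero sets of solutions of elliptic equations.

We show that it does not matter how the boundaries meet.
In a small ball which avoids the singular points of \(\partial E_1\) and \(\partial E_2\), adjoining \(E_1\) or \(E_2\) to a competitor \(F\) does not increase its perimeter \(P(F)\).
Therefore
\[
P(E)\leq P(F\cup E_1\cup E_2)\leq P(F\cup E_1)\leq P(F),
\]
so \(E\) minimizes perimeter in the ball with no constraint at all, and interior regularity applies.
This replaces the case analysis, both maximum principles, and the study of tangencies.
In the second step a single sequence replaces Zorn's lemma.
Beyond the basic properties of perimeter, we quote three classical theorems and use each of them once.
Two of them, interior regularity of perimeter minimizers and Schoen--Simon compactness, are also used in \cite{Lar}.
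The third is Allard's theorem, which only serves to identify the reduced boundary with the regular part of the boundary.

The devices in the proof have precedents.
Passing a minimizing property from an obstacle to the solution of the obstacle problem by taking unions and intersections is a classical idea, see \cite{BM}.
Bi and Zhu \cite[Section~2]{BZ} use it in their work on the Penrose inequality in all dimensions, for an obstacle which is assumed to be almost minimizing at every point.
Here we assume no such property at the singular points.
It is well known that small pieces of smooth minimal hypersurfaces minimize area, see for instance \cite{LM}; we prove the one-sided statement we need with a subcalibration, as in \cite{DPP}.
The cutoff argument in Section~\ref{sec:stationarity} is standard and also appears in \cite[Section~3]{Lar}.
Outer area minimization was used to control increasing limits in \cite{Eic}.

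The result of this paper is thus a new proof of the main theorem of \cite{Lar}, with the same hypotheses and conclusions.
It is stated as Theorem~\ref{thm:main}, and no lemma from \cite{Lar} is assumed.

\section{Perimeter and regular points}\label{sec:perimeter}
Throughout, \((M,g)\) is a smooth Riemannian manifold of dimension \(n\geq3\) without boundary.
We write \(A\Subset U\) if the closure of \(A\) is a compact subset of \(U\).
For a set \(E\) of locally finite perimeter, let \(\rb E\) be the reduced boundary and let \(\mu_E\) be the restriction of \(\Hm{n-1}\) to \(\rb E\).
The perimeter of \(E\) is \(P(E)=\mu_E(M)\), and the support of \(\mu_E\) is \(\Sigma_E=\overline{\rb E}\).
We use the compactness and lower semicontinuity theorems, the divergence theorem, and the inequality
\begin{equation}\label{eq:submodular}
P(E\cup F)+P(E\cap F)\leq P(E)+P(F),
\end{equation}
for which we refer to \cite{Giu} and \cite{Mag}.

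\begin{definition}
The set \(\reg E\) consists of the points of \(\Sigma_E\) near which \(\Sigma_E\) is a smooth embedded \emph{minimal} hypersurface.
We write \(\sing E\) for the closed set \(\Sigma_E\setminus\reg E\).
A set \(S\) has \emph{codimension at least \(8\)} if \(\Hm{\alpha}(S)=0\) for all \(\alpha\geq0\) with \(\alpha>n-8\).
\end{definition}

The indicator function of \(E\) is almost everywhere constant on each component of \(M\setminus\Sigma_E\), and on no neighborhood of a point of \(\Sigma_E\).
This has two consequences.
First, near a point of \(\reg E\) the set \(E\) is, up to a null set, one of the two sides of \(\reg E\).
Hence \(\reg E\subseteq\rb E\), and \(\reg E\) has an outward unit normal \(\nu\).
Second, let \(\widetilde E\) be the union of the components on which the constant is \(1\).
This open set contains every open subset of \(E\).
If \(\Sigma_E\) has zero volume, then \(\widetilde E\) differs from \(E\) by a null set and \(\partial\widetilde E=\Sigma_E\).

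We denote the second fundamental form of \(\reg E\) by \(A\) and its Jacobi operator by
\[
L=-\Delta-|A|^2-\Ric(\nu,\nu).
\]
Under a normal variation with velocity \(w\nu\), the mean curvature \(\dv\nu\) has derivative \(Lw\).
The hypersurface is \emph{stable} if \(\int\phi L\phi\,d\Hm{n-1}\geq0\) for all \(\phi\in C_c^\infty(\reg E)\).

\section{The trapped region and minimal hulls}
From now on \(M\) has a chosen asymptotically Euclidean end.
All we require is that
\[
|g_{ij}-\delta_{ij}|+r\,|\partial_k g_{ij}|\to0 \quad\text{as } r=|x|\to\infty
\]
in the coordinates \(x\) of this end.
Nothing is assumed about other ends.
Since \(\nabla^2(r^2)=2g+o(1)\), we can fix \(R\) such that \(\nabla^2(r^2)\) is positive definite on \(\{r>R/2\}\).
The coordinate spheres in this region then have positive mean curvature.
For \(s\geq R\) put \(K_s=M\setminus\{r>s\}\).

We call a set \(F\) of locally finite perimeter \emph{bounded} if it agrees with \(K_R\) outside a compact set.
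In that case \(\Sigma_F\) is compact and \(P(F)<\infty\).
With this terminology, the definitions of \cite[Section~4]{Lar} read as follows.

\begin{definition}
A \emph{bounded domain} is an open bounded set \(E\) with \(\partial E=\overline{\rb E}\).
It is \emph{outer area minimizing} if \(P(E)\leq P(F)\) for all bounded domains \(F\supseteq E\).
It is a \emph{prehorizon domain} if, in addition, \(\rb E\) is a smooth embedded minimal hypersurface and \(\Hm{n-3}(\partial E\setminus\rb E)=0\).
The union \(\T\) of all prehorizon domains is called the \emph{trapped region}.
\end{definition}

It is convenient to separate the regularity condition from the minimizing condition, and to allow all bounded sets as competitors.

\begin{definition}
A \emph{minimal domain} is a bounded domain \(E\) with \(\Hm{n-3}(\sing E)=0\).
A \emph{hull} is a bounded set \(E\) such that \(P(E)\leq P(F)\) for all bounded sets \(F\supseteq E\).
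A \emph{minimal hull} is a minimal domain which is a hull.
\end{definition}

An embedded hypersurface is relatively open in its closure, so a prehorizon domain \(E\) satisfies \(\rb E\subseteq\reg E\).
Thus every prehorizon domain is a minimal domain.
Also, if \(E\) is a hull with \(\Hm{n-3}(\sing E)=0\), then \(\Sigma_E\) has zero volume, and \(\widetilde E\) is a minimal hull by Section~\ref{sec:perimeter}.

\section{Stationarity and stability of minimal hulls}\label{sec:stationarity}
The lemma in this section verifies the hypotheses of the compactness theorem which we will apply in Proposition~\ref{prop:limit}.

\begin{lemma}\label{lem:stationary}
Let \(E\) be a minimal hull and let \(\Gamma=\reg E\).
Then
\begin{enumerate}
\item[(a)] \(\Gamma\) is stable,
\item[(b)] \(\Gamma\) is stationary, meaning that \(\int_\Gamma\dv_\Gamma X\,d\Hm{n-1}=0\) for every smooth vector field \(X\) on \(M\),
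\item[(c)] \(E\subseteq K_R\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If \(\phi\in C_c^\infty(\Gamma)\) is nonnegative, then moving \(\Gamma\) with velocity \(\phi\nu\) enlarges \(E\), so the second variation \(\int\phi L\phi\) is nonnegative.
The general case follows by approximation, since the associated quadratic form on \(H^1\) takes the same value at \(\phi\) and \(|\phi|\).

(b) Comparing \(E\) with \(E\cup B(x,\rho)\) gives
\[
\mu_E(B(x,\rho))\leq\Hm{n-1}(\partial B(x,\rho))\leq C\rho^{n-1}
\]
for all \(x\) in the compact set \(\partial E\) and all \(\rho\leq\rho_0\), with constants \(C\) and \(\rho_0\in(0,1]\).
Let \(\epsilon>0\).
The set \(\sing E\) is compact and \(\Hm{n-2}\)-null, so it is covered by finitely many balls \(B(x_i,\rho_i)\) with \(x_i\in\sing E\), \(2\rho_i\leq\rho_0\), and \(\sum\rho_i^{n-2}<\epsilon\).
Choose smooth functions \(\eta_i\colon M\to[0,1]\) which vanish on \(B(x_i,\rho_i)\), equal \(1\) outside \(B(x_i,2\rho_i)\), and satisfy \(|\nabla\eta_i|\leq2/\rho_i\).
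Let \(\eta=\prod\eta_i\).
Since \(\Gamma\) is minimal and \(\eta|_\Gamma\) has compact support, \(\int_\Gamma\dv_\Gamma(\eta X)=0\).
Hence
\[
\left|\int_\Gamma\dv_\Gamma X\right|
=\left|\int_\Gamma\dv_\Gamma\big((1-\eta)X\big)\right|
\leq C'\sum_i\big(\rho_i^{n-1}+\rho_i^{n-2}\big)
\leq 2C'\epsilon,
\]
where \(C'\) does not depend on \(\epsilon\).

(c) Let \(f=r^2\), and let \(\psi\) be a smooth nondecreasing function which vanishes on \((-\infty,R^2]\) and is positive elsewhere.
The vector field \(X=\psi(f)\nabla f\), extended by zero over \(K_R\), satisfies
\[
\dv_\Gamma X=\psi'(f)\,|\nabla^\Gamma f|^2+\psi(f)\tr_\Gamma\nabla^2f>0
\]
on \(\Gamma\cap\{r>R\}\).
By (b) we get \(\mu_E(\{r>R\})=0\), so \(\partial E\) is disjoint from \(\{r>R\}\).
This set is connected and not contained in \(E\), and hence it is disjoint from \(E\).
\end{proof}

\section{Subcalibrations}
We now give a condition under which adjoining a set to a competitor does not increase perimeter.

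\begin{lemma}\label{lem:subcalibration}
Let \(E\) and \(F\) be sets of finite perimeter, and let \(U\) be an open set with \(E\setminus F\Subset U\).
Suppose that \(E\cap U=\{u<0\}\) for a smooth function \(u\) on \(U\) without critical points, and that \(X=\nabla u/|\nabla u|\) satisfies \(\dv X\leq0\) on \(E\cap U\).
Then \(P(E\cup F)\leq P(F)\).
\end{lemma}

\begin{proof}
Choose \(\eta\in C_c^\infty(U)\) with \(0\leq\eta\leq1\) and \(\eta=1\) near the closure of \(E\setminus F\).
The field \(X\) has unit length and is the outward normal along \(U\cap\partial E\).
By the divergence theorem,
\begin{align*}
0\geq\int_{E\setminus F}\dv(\eta X)
&=\int_E\dv(\eta X)-\int_{E\cap F}\dv(\eta X)\\
&\geq\int\eta\,d\mu_E-\int\eta\,d\mu_{E\cap F}
=P(E)-P(E\cap F).
\end{align*}
The last equality holds because the two measures agree outside the closure of \(E\setminus F\).
Now apply \eqref{eq:submodular}.
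\end{proof}

\begin{lemma}\label{lem:local}
Let \(E\) be a minimal domain and let \(p\notin E\cup\sing E\).
Then \(p\) has an open neighborhood \(U\) such that \(P(E\cup F)\leq P(F)\) for every set \(F\) of finite perimeter with \(E\setminus F\Subset U\).
\end{lemma}

\begin{proof}
If \(p\notin\overline E\), take \(U=M\setminus\overline E\); then the condition on \(F\) says that \(E\subseteq F\).
Otherwise \(p\in\reg E\).
For \(y\in\reg E\) near \(p\) let \(w(y)=1-\lambda\dist(p,y)^2\), with \(\lambda\) so large that
\[
Lw(p)=2(n-1)\lambda-\big(|A|^2+\Ric(\nu,\nu)\big)(p)>0.
\]
Use \((y,t)\mapsto\exp_y(t\,w(y)\nu(y))\) as coordinates near \(p\), so that \(E\) is given there by \(t<0\).
The mean curvature \(h=\dv(\nabla t/|\nabla t|)\) of the level sets of \(t\) satisfies \(h(y,0)=0\) and \(\partial_th(p,0)=Lw(p)>0\).
On a small product neighborhood \(U\) of \(p\) we therefore have \(h\leq0\) wherever \(t\leq0\).
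Apply Lemma~\ref{lem:subcalibration} with \(u=t\).
\end{proof}

\section{Regularity of minimizing and stable hypersurfaces}
These are the three theorems which we quote.
The first is interior regularity for perimeter minimizers; see \cite[Theorems~8.4 and~11.8]{Giu} and, for Riemannian manifolds, \cite[Section~37]{Sim}.

\begin{theorem}[De Giorgi, Simons, Federer]\label{thm:minimizers}
Let \(E\) have finite perimeter and let \(U\subseteq M\) be open.
If \(P(E)\leq P(F)\) for every set \(F\) of finite perimeter with \(E\triangle F\Subset U\), then \(U\cap\sing E\) has codimension at least \(8\).
\end{theorem}

\begin{theorem}[Allard {\cite[Section~8]{All}}]\label{thm:allard}
Near any point where a stationary integral \((n-1)\)-varifold in \(M\) has density \(1\), its support is a smooth embedded minimal hypersurface.
\end{theorem}

The third is \cite[Theorem~2]{SS}, applied in finitely many small coordinate balls; see also \cite[Theorem~1.3]{DT} and \cite[Section~1]{Wic}.

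\begin{theorem}[Schoen--Simon]\label{thm:SS}
Let \(\Gamma_1,\Gamma_2,\dots\) be smooth embedded two-sided hypersurfaces of uniformly bounded area in a compact subset of \(M\).
Suppose that each \(\Gamma_k\) is stationary and stable, and that \(\Hm{n-3}(\overline{\Gamma_k}\setminus\Gamma_k)=0\).
Then a subsequence converges as varifolds to a stationary varifold whose support is a smooth embedded minimal hypersurface outside a closed set of codimension at least \(8\).
\end{theorem}

\section{Proof of the main theorem}
We first enclose two domains in a third, then pass to an increasing limit, and finally combine the two steps.

\begin{proposition}\label{prop:union}
For any two minimal domains \(E_1\) and \(E_2\) there is a minimal hull containing \(E_1\cup E_2\).
\end{proposition}

\begin{proof}
Choose \(s\geq R\) with \(E_1\cup E_2\subseteq K_s\).
The sets lying between \(E_1\cup E_2\) and \(K_s\) all agree outside the compact set \(K_s\setminus E_1\).
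By compactness and lower semicontinuity, there is a set \(E\) of least perimeter among them.
For any bounded set \(F\), Lemma~\ref{lem:subcalibration} applies to the sets \(M\setminus K_s\) and \(M\setminus F\), with \(u=s-r\) on \(\{r>R/2\}\), and it gives \(P(F\cap K_s)\leq P(F)\).
Thus \(E\) has least perimeter among all bounded sets containing \(E_1\cup E_2\).
In particular, \(E\) is a hull.

Let \(p\in\Sigma_E\setminus(\sing E_1\cup\sing E_2)\).
Since \(E_1\) and \(E_2\) are open subsets of \(E\), neither contains \(p\).
Let \(U\) be the intersection of the neighborhoods of \(p\) which Lemma~\ref{lem:local} provides for \(E_1\) and \(E_2\).
Suppose that \(F\) has finite perimeter and \(E\triangle F\Subset U\).
Both \(E_1\setminus F\) and \(E_2\setminus(F\cup E_1)\) are subsets of \(E\setminus F\Subset U\).
The minimizing property of \(E\) and two applications of Lemma~\ref{lem:local} give
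\[
P(E)\leq P(F\cup E_1\cup E_2)\leq P(F\cup E_1)\leq P(F).
\]
By Theorem~\ref{thm:minimizers}, \(\Hm{n-3}(U\cap\sing E)=0\).

Countably many such neighborhoods cover \(\Sigma_E\setminus(\sing E_1\cup\sing E_2)\), and \(\sing E_1\cup\sing E_2\) is \(\Hm{n-3}\)-null.
Hence \(\Hm{n-3}(\sing E)=0\), and \(\widetilde E\) is a minimal hull containing the open set \(E_1\cup E_2\).
\end{proof}

\begin{proposition}\label{prop:limit}
Let \(H_1\subseteq H_2\subseteq\cdots\) be minimal hulls.
Then their union is contained in a prehorizon domain \(E\) such that \(\rb E\) is stable and \(\partial E\setminus\rb E\) has codimension at least \(8\).
\end{proposition}

\begin{proof}
Let \(H=\bigcup_kH_k\).
By Lemma~\ref{lem:stationary}(c) we have \(H\subseteq K_R\), so the sets \(H\setminus H_k\) and \(\partial H_k\) lie in the compact set \(K_R\setminus H_1\).
Lower semicontinuity and the hull property of \(H_k\) give
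\[
P(H)\leq\liminf_{k\to\infty}P(H_k)\leq\limsup_{k\to\infty}P(H_k)\leq P(F)
\]
for every bounded set \(F\supseteq H\).
Taking \(F=K_R\) shows that \(P(H)<\infty\), and so \(H\) is a hull.
Taking \(F=H\) then shows that \(P(H_k)\to P(H)\).

By Lemma~\ref{lem:stationary}, Theorem~\ref{thm:SS} applies to \(\Gamma_k=\reg H_k\).
Let \(\mu\) be the weight measure of the limit varifold, so that \(\mu_{H_k}\to\mu\) weakly along a subsequence.
Lower semicontinuity gives \(\mu_H\leq\mu\).
Both measures have total mass \(\lim_k P(H_k)\), so they are equal.
Hence \(\Sigma_H\) is the support of the limit varifold, and \(\sing H\) has codimension at least \(8\).

It follows that \(E=\widetilde H\) is a minimal hull containing the open set \(H\), with \(\sing E=\sing H\).
By Lemma~\ref{lem:stationary}, \(\reg E\) is stable and stationary.
Its area measure \(\mu_E\) has density \(1\) at every point of \(\rb E\), so \(\rb E=\reg E\) by Theorem~\ref{thm:allard}.
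Since a hull which is a bounded domain is outer area minimizing, \(E\) is a prehorizon domain with the stated properties.
\end{proof}

\begin{theorem}[Larsson {\cite{Lar}}]\label{thm:main}
Suppose that the trapped region \(\T\) of an asymptotically Euclidean Riemannian manifold of dimension \(n\geq3\) is nonempty.
Then \(\T\) is itself a prehorizon domain, and every prehorizon domain is a subset of it.
Moreover, \(\rb\T\) is a smooth stable minimal hypersurface, and the singular set \(\partial\T\setminus\rb\T\) has codimension at least \(8\).
\end{theorem}

\begin{proof}
Prehorizon domains are open and \(M\) is second countable, so \(\T=\bigcup_{k=1}^\infty E_k\) for some sequence of prehorizon domains \(E_k\).
Put \(H_0=E_1\), and use Proposition~\ref{prop:union} to choose inductively minimal hulls \(H_k\supseteq H_{k-1}\cup E_k\) for \(k\geq1\).
Proposition~\ref{prop:limit} gives a prehorizon domain \(E\supseteq\bigcup_kH_k\supseteq\T\) whose boundary has the asserted stability and regularity.
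By definition, \(\T\) contains every prehorizon domain, and in particular it contains \(E\).
Hence \(\T=E\).
\end{proof}

\begin{thebibliography}{DPP09}

\bibitem[All72]{All}
W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem[AM09]{AM}
L.~Andersson and J.~Metzger, \emph{The area of horizons and the trapped region}, Comm. Math. Phys. \textbf{290} (2009), 941--972.

\bibitem[BM82]{BM}
E.~Barozzi and U.~Massari, \emph{Regularity of minimal boundaries with obstacles}, Rend. Sem. Mat. Univ. Padova \textbf{66} (1982), 129--135.

\bibitem[BZ26]{BZ}
Y.~Bi and J.~Zhu, \emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680 (2026).

\bibitem[DLT13]{DT}
C.~De~Lellis and D.~Tasnady, \emph{The existence of embedded minimal hypersurfaces}, J. Differential Geom. \textbf{95} (2013), 355--388.

\bibitem[DPP09]{DPP}
G.~De~Philippis and E.~Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova \textbf{121} (2009), 233--241.

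\bibitem[Eic10]{Eic}
M.~Eichmair, \emph{Existence, regularity, and properties of generalized apparent horizons}, Comm. Math. Phys. \textbf{294} (2010), 745--760.

\bibitem[Giu84]{Giu}
E.~Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem[HI01]{HI}
G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem[Lar18]{Lar}
E.~Larsson, \emph{Regularity of the boundary of the trapped region in asymptotically Euclidean Riemannian manifolds of arbitrarily large dimensions}, arXiv:1805.09596 (2018).

\bibitem[LM96]{LM}
G.~Lawlor and F.~Morgan, \emph{Curvy slicing proves that triple junctions locally minimize area}, J. Differential Geom. \textbf{44} (1996), 514--528.

\bibitem[Mag12]{Mag}
F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

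\bibitem[SS81]{SS}
R.~Schoen and L.~Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem[Sim83]{Sim}
L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, Canberra, 1983.

\bibitem[SW89]{SW}
B.~Solomon and B.~White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. \textbf{38} (1989), 683--691.

\bibitem[Wic14]{Wic}
N.~Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. (2) \textbf{179} (2014), 843--1007.

\end{thebibliography}

\end{document}
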